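# Hölder estimates for advection fractional-diffusion equations with large critical drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an interior Hölder estimate for $u_t+b\cdot\nabla u+(-\Delta)^su=f$, with $1/2<s<1$ and $n\ge2$, for drifts of arbitrary size in scaling-critical spaces such as $L^\infty_tL^{n/(2s-1),\infty}_x$. Nothing is assumed about $\operatorname{div}b$. In the critical Morrey scale we find the exact threshold for such an estimate, and we show that it fails in dimension one. For $s\le1/2$ we find the optimal Hölder exponent in Silvestre's theorem. For $s=1/2$ we show that $L^\infty$ cannot be replaced there by BMO.

## 1. Introduction

Write $\sigma=2s$, $\Lambda=(-\Delta)^{\sigma/2}$ and $Q_r=B_r\times(-r^\sigma,0]$. We study
$$u_t+b\cdot\nabla u+\Lambda u=f\quad\text{in }Q_1.\tag{1.1}$$
As in [S1], we prove a priori estimates. A *solution* is bounded and continuous on $\mathbb R^n\times[-1,0]$, and is $C^2$ in $x$ and $C^1$ in $t$ in $Q_1$. The drift is assumed continuous on $\overline Q_1$, but no constant depends on this assumption. Put
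$$\mathcal N=\|u\|_{L^\infty(\mathbb R^n\times[-1,0])}+\|f\|_{L^\infty(Q_1)}.$$

### Previous results

Silvestre [S1] proved a Hölder estimate, with an unspecified small exponent, for $b\in L^\infty_tC^{1-\sigma}_x$ if $\sigma<1$ and for $b\in L^\infty$ if $\sigma\ge1$. Rougher kernels are treated in [CD, SS]. More regular drifts give differentiability [S2].

The scaling of the drift is $b\mapsto r^{\sigma-1}b(rx,r^\sigma t)$. For $\sigma>1$ the critical Lebesgue space is therefore $L^\infty_tL_x^{n/(\sigma-1)}$. Silvestre, Vicol and Zlatoš [SVZ] showed in the plane that continuity can be lost for every smaller exponent. To my knowledge, the existing results for general unbounded critical drifts need one of two further hypotheses.

* **A divergence condition.** Caffarelli and Vasseur [CV] treat divergence-free $b\in L^\infty_t\mathrm{BMO}_x$ for $\sigma=1$. Other orders and other critical classes of divergence-free fields are treated in [CW, MM, CM, DS]. Vasilyev and Vigneron [VV] allow BMO drifts with $(\operatorname{div}b)_\pm$, for one choice of sign, small in $L^{n/\sigma}$.
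* **Smallness.** Bogdan and Jakubowski [BJ] treat the Kato class, which is small at small scales. Kinzebulatov and Yue [KY] develop the regularity theory for time-dependent drifts whose unbounded part has small critical Morrey norm. They also show that without smallness the associated stochastic equation may have no weak solution.

### New results

Our main theorem needs neither hypothesis. Extend $b$ by zero outside $\overline Q_1$. For $1\le q\le n/(\sigma-1)$ define the critical Morrey norm by
$$\|b\|_{M_q}^q=\sup_{t,\,x,\,R>0}R^{q(\sigma-1)-n}\int_{B_R(x)}|b(y,t)|^q\,dy.$$

**Theorem 1.** *Let $1<\sigma<2$, $n\ge2$ and $K<\infty$. Assume one of the following:*

*(a) $\|b\|_{L^{\tilde p,\infty}_tL^{p,\infty}_x}\le K$, where $\frac np+\frac\sigma{\tilde p}=\sigma-1$, $p<\infty$ and $\tilde p\le\infty$;*

*(b) $\|b\|_{M_q}\le K$, where $\max\{n-1,\sigma\}<q(\sigma-1)\le n$.*

*Then every solution of (1.1) satisfies*
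$$|u(x,t)-u(y,\tau)|\le C\mathcal N\big(|x-y|^\alpha+|t-\tau|^{\alpha/\sigma}\big)\quad\text{in }Q_{1/2},$$
*where $C$ and $\alpha>0$ depend only on $n,\sigma,K$ and the exponents.*

This contains the case $\sigma>1$, $n\ge2$ of the main theorem of [S1], whose global form follows by scaling. The hypotheses are stable under mollification. Thus, for a merely measurable drift, the estimate passes to limits of solutions with mollified drifts.

We say that a class of drifts *admits no modulus of continuity* if some sequence of solutions, with $\mathcal N$ bounded and with drifts bounded in that class, is not equicontinuous in $Q_{1/2}$.

**Theorem 2.** *Let $1<\sigma<2$, $n\ge1$ and $1\le q\le n/(\sigma-1)$. If $q(\sigma-1)<\max\{n-1,\sigma\}$, then $M_q$ admits no modulus of continuity. In particular, $L^\infty_tL_x^{1/(\sigma-1)}$ admits none when $n=1$.*

For $\sigma\le1$ the hypothesis of [S1] is already critical. We weaken it to a one-sided condition and find the optimal exponent. For $0<\alpha<\sigma\le1$ set
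$$K_\sigma(\alpha)=2^\sigma\,\frac{\Gamma(\alpha)}{\Gamma(\alpha+1-\sigma)}\cdot\frac{\cos(\pi\alpha/2)}{\cos(\pi(\sigma-\alpha)/2)}.$$
The first quotient is nonincreasing in $\alpha$, by log-convexity of $\Gamma$, and the second is strictly decreasing. So $K_\sigma$ is strictly decreasing, and $K_\sigma(0+)=\infty$.

**Theorem 3.** *Let $n\ge1$ and $0<\alpha<\sigma\le1$. Suppose that in $Q_1$*
$$(b(x,t)-b(y,t))\cdot(x-y)\ge-K_\sigma(\alpha)|x-y|^{2-\sigma}.$$
*Then*
$$|u(x,t)-u(y,\tau)|\le C\mathcal N(|x-y|+|t-\tau|)^\alpha\quad\text{in }Q_{1/2},$$
*with $C=C(n,\sigma,\alpha,\|b\|_\infty)$. The spatial modulus cannot be improved to $o(|x-y|^\alpha)$, even if $|b(x,t)-b(y,t)|\le K_\sigma(\alpha)|x-y|^{1-\sigma}$. For $\sigma=1$ and $|b|\le A$, with $A>0$, the optimal exponent is $\frac2\pi\operatorname{arccot}A$.*

**Theorem 4.** *Let $\sigma=1$ and $n\ge2$. The class of $2\pi$-periodic drifts with norm $\sup_t(\|b\|_{\mathrm{BMO}}+\|b\|_{L^1(\mathbb T^n)})$ admits no modulus of continuity.*

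So the divergence condition in [CV] cannot simply be dropped. We do not settle the borderline case $q(\sigma-1)=\max\{n-1,\sigma\}$, and we make no uniqueness claim for rough drifts.

### Method

A critical drift of any size is perturbative outside a thin subset of space-time. A potential-theoretic barrier shows that supersolutions are positive outside a slightly larger set $E$. We then build a second barrier that is locally constant in $x$ on $E$, and so does not see the drift there. Its large time derivative is absorbed by the nonlocal term, which detects the positivity outside $E$.

The use of the nonlocal term at a contact point comes from [S1]. The perturbation series is in the spirit of [BJ]. Lipschitz weights that are flat on an exceptional set are used by Feng and Zhao [FZ] for Brownian motion with divergence-free drift.

## 2. The growth lemma

In Sections 2 and 3 we assume only the following scale-invariant condition. There are $q\in[1,\infty)$, $K<\infty$ and $0\le\delta<\min\{1,n-\sigma\}$ such that
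$$r^{-n}\int_{B_R(x)}\Big(\frac1r\int_I|b(y,t)|\,dt\Big)^qdy\le K^q\Big(\frac Rr\Big)^\delta\tag{H}$$
for all $x$, all $0<r\le R$ and all intervals $I$ of length $r^\sigma$.

In case (b), Jensen's inequality gives (H) with $\delta=n-q(\sigma-1)$. In case (a), Minkowski's inequality gives
$$\Big\|\frac1r\int_I|b|\,dt\Big\|_{L^{p,\infty}}\le CKr^{\sigma-1-\sigma/\tilde p}=CKr^{n/p}.$$
Hence (H) holds, with $CK$ in place of $K$, for $1\le q<p$ and $\delta=n(1-q/p)$. We take $q$ close to $p$.

**Proposition 5.** *There are $T,\theta_*,\varepsilon_0\in(0,1)$, depending only on $n,\sigma,q,\delta,K$, with the following property. Let $b$ be continuous on $\overline B_1\times[0,T]$, vanish elsewhere, and satisfy (H). Let $u\ge0$ be bounded and continuous on $\mathbb R^n\times[0,T]$ and satisfy, classically,*
$$u_t+b\cdot\nabla u+\Lambda u\ge-\varepsilon_0\quad\text{in }B_{3/4}\times(0,T].$$
*If the mean of $\min\{u,1\}$ over $B_1\times(0,T/2)$ is at least $1/2$, then $u\ge\theta_*$ in $B_{1/16}\times[3T/4,T]$.*

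Set $\lambda=(1-\delta)/100$ and $\eta=\lambda^3$. Fix $\varepsilon\in(0,\sigma-1)$ with
$$(q+1)\varepsilon\le\eta\min\{1,n-\sigma-\delta\}.\tag{2.1}$$
Let $T=r_0^\sigma$, where $r_0$ is small in terms of $n,\sigma,q,\delta,K$. Constants $c,C$ in this section depend on these five parameters but **not on $r_0$**. A *scale* is a number $r=2^{-j}r_0$ with $j\ge0$ an integer.

Fix a smooth $\zeta:\mathbb R^n\to[0,1]$ that vanishes on $B_{1/2}$ and equals $1$ outside $B_{3/4}$.

### 2.1. The exceptional set

Let $D_r(z)$ denote the open ball for the metric
$$d((x,t),(y,\tau))=\max\{|x-y|,|t-\tau|^{1/\sigma}\}.$$
For a scale $r$, call $z\in\mathbb R^{n+1}$ *$r$-bad* if $\int_{D_r(z)}|b|>r^{n+1+\varepsilon}$. Let $Z_r$ be a maximal $r$-separated set of $r$-bad points. Each $Z_r$ is finite. Since $b$ is bounded and $\varepsilon<\sigma-1$, only finitely many $Z_r$ are nonempty.

For $R\ge r$ and every interval $I$ with $|I|\ge r^\sigma$,
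$$\#\big(Z_r\cap(B_R(x)\times I)\big)\le Cr^{-q\varepsilon}(R/r)^\delta\,|I|/r^\sigma.\tag{2.2}$$
It suffices to prove this when $|I|=r^\sigma$. Put $F=r^{-1}\int_{3I}|b|\,dt$, where $3I$ is the concentric triple of $I$. Each counted point $(y,\tau)$ has $\int_{B_r(y)}F>r^{n+\varepsilon}$, and so $\int_{B_r(y)}F^q\ge cr^{n+q\varepsilon}$. The balls $B_r(y)$ have bounded overlap and lie in $B_{2R}(x)$. Now (H) gives (2.2).

Define
$$\Sigma=\bigcup_r\bigcup_{z\in Z_r}D_{2r}(z),\qquad E=\bigcup_r\bigcup_{z\in Z_r}D_{r^{1-\eta}}(z).$$

### 2.2. Positivity outside $E$

This step uses $\delta<n-\sigma$.

**Lemma 6.** *There is a bounded smooth function $h\ge0$ such that:*

1. *$h\ge1$ on $\Sigma$;*
2. *$h_t+\Lambda h\ge|b|(|\nabla h|+|\nabla\zeta|)-1$ outside $\Sigma$;*
3. *$h\le Cr_0^\varepsilon$ on $(B_1\times[0,T])\setminus E$.*

*Proof.* Write $I_ag(z)=\int_{\mathbb R^{n+1}}d(z,w)^{-a}g(w)\,dw$, and let $\beta_0=|b|1_{\Sigma^c}$.

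If $z$ is $r$-bad, then $D_r(z)\subset\Sigma$. Hence $\int_{D_r(z)}\beta_0\le r^{n+1+\varepsilon}$ for every $z$ and every scale $r$. For $r>r_0$, covering $D_r(z)\cap\{0\le t\le T\}$ by balls of radius $r_0$ gives $\int_{D_r(z)}\beta_0\le Cr^nr_0^{1+\varepsilon}$. Summing over dyadic annuli, we get $\|I_{n+1}\beta_0\|_\infty\le Cr_0^\varepsilon$.

The function $\beta_0$ is bounded and upper semicontinuous. It therefore has majorants in $C_c^\infty(B_2\times(-1,2))$ that converge to it in every $L^P$, $P<\infty$. Since $\sigma>1$, the kernel $d^{-n-1}$ is locally integrable to some power greater than one. So one of these majorants, $\beta$, satisfies $\|I_{n+1}\beta\|_\infty\le Cr_0^\varepsilon$.

The kernel $p_t$ of $e^{-t\Lambda}$ obeys the standard bounds (see [BJ])
$$p_t(x)\le A\,d((x,t),0)^{-n},\qquad|\nabla p_t(x)|\le A\,d((x,t),0)^{-n-1},$$
with $A=A(n,\sigma)$. Let $\mathcal Tg=A\beta I_{n+1}g$. This operator preserves the nonnegative functions in $C_c^\infty$. The larger of $d(z,w)$ and $d(w,z')$ is at least $d(z,z')/2$, so
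$$d(z,w)^{-n}d(w,z')^{-n-1}\le2^nd(z,z')^{-n}\big(d(z,w)^{-n-1}+d(w,z')^{-n-1}\big).$$
For small $r_0$ and $g\ge0$ we conclude that
$$I_n\mathcal Tg\le\tfrac12I_ng,\qquad\|I_{n+1}\mathcal Tg\|_\infty\le\tfrac12\|I_{n+1}g\|_\infty.\tag{2.3}$$

Choose smooth functions with $1_{D_{3r}(z)}\le\chi_{z,r}\le1_{D_{4r}(z)}$, and set
$$g=\|\nabla\zeta\|_\infty\,\beta+C_0\sum_r\sum_{z\in Z_r}r^{-\sigma}\chi_{z,r},\qquad C_0^{-1}=\int_0^1\!\!\int_{B_1}p_t(x)\,dx\,dt.$$
By (2.3) there is $J$ with $\mathcal T^{J+1}g\le1$. Define
$$F=\sum_{j=0}^J\mathcal T^jg,\qquad h(\cdot,t)=\int_0^\infty p_\tau*F(\cdot,t-\tau)\,d\tau.$$
Then
$$h_t+\Lambda h=F\ge g+\mathcal TF-1\ge\beta(|\nabla\zeta|+|\nabla h|)-1,$$
which proves (2).

If $(x,t)\in D_{2r}(z)$ with $z\in Z_r$, then $F\ge C_0r^{-\sigma}$ on $B_r(x)\times(t-r^\sigma,t)$. This proves (1).

Finally, (2.3) gives $h\le AI_nF\le2AI_ng$. On $B_1\times[0,T]$ we have $I_n\beta\le CI_{n+1}\beta\le Cr_0^\varepsilon$. If $w\notin E$ and $z\in Z_r$, then $d(w,z)\ge r^{1-\eta}\ge8r$. By (2.2) and (2.1),
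$$\sum_{z\in Z_r}I_n(r^{-\sigma}\chi_{z,r})(w)\le C\sum_{z\in Z_r}\Big(\frac r{d(w,z)}\Big)^n\le Cr^{-q\varepsilon}\sum_{j\ge0}(2^jr^{-\eta})^{\delta+\sigma-n}\le Cr^\varepsilon.$$
Summing over the scales proves (3). ∎

**Lemma 7.** *If $\varepsilon_0\le T$, then $u\ge\theta:=c_0T/8$ on $(B_{1/2}\times[T/2,T])\setminus E$, where $c_0=c_0(n,\sigma)\in(0,1]$.*

*Proof.* Choose $c_0$ so that the jump kernel $c_{n,\sigma}|x-y|^{-n-\sigma}$ of $\Lambda$ is at least $c_0/|B_1|$ for $x,y\in B_1$. Let $G(t)$ be the mean of $\min\{u(\cdot,t),1\}$ over $B_1$. With $C_1=\|\Lambda\zeta\|_\infty+4$, set
$$w=c_0\int_0^tG(\tau)\,d\tau-T(\zeta+h+C_1t).$$
Then $w\le T$ everywhere. Also $w\le0$ at $t=0$, for $|x|\ge3/4$, and on $\Sigma$.

Suppose $u-w$ is negative somewhere. Its minimum over $\mathbb R^n\times[0,T]$ is then attained in $(B_{3/4}\times(0,T])\setminus\Sigma$. At that point $u_t\le w_t$ and $\nabla u=\nabla w$. Keeping only the integral over $B_1$ gives $\Lambda(u-w)\le-c_0(G-T)$ there. By Lemma 6,
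$$w_t+b\cdot\nabla w+\Lambda w\le c_0G+T(\|\Lambda\zeta\|_\infty+1-C_1)=c_0G-3T.$$
Adding these inequalities gives $-\varepsilon_0\le-2T$, a contradiction.

Thus $u\ge w$. On the set in the statement,
$$w\ge T(c_0/4-Cr_0^\varepsilon-C_1T)\ge c_0T/8.\qquad∎$$

### 2.3. Collapsing the exceptional set

This step uses $\delta<1$.

**Lemma 8.** *Let $\mathcal B$ be a finite family of open balls in $\mathbb R^n$, and let $\ell>0$. Suppose that, for every ball of radius $R\ge\ell$, the members of $\mathcal B$ that meet it have total diameter at most $R/2$. Then there is a $2n$-Lipschitz map $\Phi:\mathbb R^n\to\mathbb R^n$ that is constant on each member of $\mathcal B$ and satisfies $|\Phi(x)-x|\le n\ell$.*

*Proof.* Let $\varrho(x,y)$ be the infimum, over polygonal paths from $x$ to $y$, of the length lying outside $\bigcup\mathcal B$. This is a pseudometric with $\varrho(x,y)\le|x-y|$. It vanishes when $x$ and $y$ lie in the same member of $\mathcal B$.

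Suppose $R=|x-y|\ge\ell$. Under the map $|\cdot-x|$, any path from $x$ to $y$ covers $[0,R)$, while $\bigcup\mathcal B$ covers at most half of that interval. Thus $\varrho(x,y)\ge|x-y|/2$.

Define the components of $\Phi$ by
$$\Phi^i(x)=\inf_y\,\big(y_i+2\varrho(x,y)\big).$$
Then $x_i-\ell\le\Phi^i(x)\le x_i$ and $|\Phi^i(x)-\Phi^i(x')|\le2\varrho(x,x')$. ∎

Write $E(t)=\{x:(x,t)\in E\}$.

**Lemma 9.** *There is a smooth map $\Psi:\mathbb R^{n+1}\to\mathbb R^n$ with $|\Psi(x,t)-x|\le1/16$ and the following property. For every $(x_0,t_0)\in E$ there is $m\in(0,1/4)$ such that:*

1. *$|B_m(x_0)\setminus E(t_0)|\ge\frac12|B_m|$;*
2. *$\Psi(\cdot,t_0)$ is constant on $B_m(x_0)$;*
3. *$|\Psi_t(x_0,t_0)|\le Cm^{-\sigma}$.*

*Proof.* Let $Y_r(t)$ be the set of $y$ such that $(y,\tau)\in Z_r$ for some $\tau$ with $|\tau-t|<r^{\sigma(1-\eta)}$. Define $Y_r^*(t)$ in the same way with $2r^{\sigma(1-\eta)}$. Then $E(t)$ is the union of the balls $B_{r^{1-\eta}}(y)$, over all scales $r$ and all $y\in Y_r(t)$. By (2.1) and (2.2),
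$$\#(Y_r^*(t)\cap B_R(x))\le CR^\delta r^{-\delta-3\eta}\qquad(R\ge r).\tag{2.4}$$

*Construction.* Put
$$m(r)=r^{1-\lambda^2},\qquad r_k=r_0^{(5/4)^k},\qquad\ell_k=r_k^{1-\lambda},\qquad\tau_k=r_{k+1}^\sigma.$$
A scale $r$ has *level* $k$ if $r_{k+1}<r\le r_k$. For $i\in\mathbb Z$, let $\mathcal B_{k,i}$ consist of the balls with centre $y\in Y_r^*(i\tau_k)$ and radius $2m(r)+3n\ell_{k+1}$, for all $r$ of level $k$. For small $r_0$ these radii are at most $\ell_k$.

Recall that $1-\delta=100\lambda$. By (2.4), the members of $\mathcal B_{k,i}$ that meet a ball of radius $R\ge\ell_k$ have total diameter at most
$$CR^\delta\big(r_k^{100\lambda-2\lambda^2}+r_{k+1}^{98\lambda}\big)\le CR\,\ell_k^{-100\lambda}r_k^{100\lambda-2\lambda^2}=CR\,r_k^{98\lambda^2}\le R/2.$$
Apply Lemma 8 with $\ell=\ell_k$. Mollify the resulting map with an even kernel supported in $B_{\ell_{k+1}}$, and call the result $\Phi_{k,i}$.

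Take a smooth partition of unity $\varphi_i(t)$, supported in $|t-i\tau_k|<\tau_k$, with $|\varphi_i'|\le C/\tau_k$. Set $\Phi_k(x,t)=\sum_i\varphi_i(t)\Phi_{k,i}(x)$. Then
$$|\Phi_k-x|\le n\ell_k,\qquad\|D_x\Phi_k\|\le2n,\qquad|\partial_t\Phi_k|\le C\ell_k/\tau_k.$$
If $r$ has level $k$ and $\varphi_i(t)\ne0$, then $Y_r(t)\subset Y_r^*(i\tau_k)$. Therefore
$$\Phi_k(\cdot,t)\text{ is constant on }B_{2m(r)+2n\ell_{k+1}}(y)\text{ for every }y\in Y_r(t).\tag{2.5}$$

Choose $k_*$ so that $Z_r$ is empty at all levels beyond $k_*$. At each fixed time define
$$\Psi=\Phi_0\circ\Phi_1\circ\dots\circ\Phi_{k_*}.$$
For small $r_0$ we have $\sum_{j\ge k}\ell_j\le2\ell_k$ for all $k$. In particular $|\Psi-x|\le2n\ell_0\le1/16$.

*Proof of (1).* Given $(x_0,t_0)\in E$, let $r$ be the largest scale for which some $y\in Y_r(t_0)$ satisfies $|x_0-y|<m(r)$. Let $m=m(r)$, and let $k$ be the level of $r$.

For a scale $\rho>r$ we have $m(\rho)-\rho^{1-\eta}\ge\frac34m(\rho)\ge m$. So no ball of $E(t_0)$ of scale $\rho>r$ meets $B_m(x_0)$. By (2.4), the balls of scale $\rho\le r$ that meet $B_m(x_0)$ have total radius at most
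$$Cm^\delta\sum_{\rho\le r}\rho^{1-\delta-4\eta}\le Cm\,r^{96\lambda^3}\le m/2.$$
This gives (1).

*Proof of (2).* The map $\Phi_{k+1}\circ\dots\circ\Phi_{k_*}$ moves points by at most $2n\ell_{k+1}$. It therefore sends $B_m(x_0)$ into the ball in (2.5).

*Proof of (3).* By the previous paragraph, the factor $D_x\Phi_k$ vanishes in the chain rule for $\Psi_t(x_0,t_0)$. Only the levels $j\le k$ contribute, and for these $m\le m(r_j)$. Hence
$$m^\sigma|\Psi_t(x_0,t_0)|\le C\sum_{j\le k}(2n)^jr_j^{\sigma(1-\lambda^2)+1-\lambda-5\sigma/4}\le C\sum_{j\ge0}(2n)^jr_j^{1/4}\le C.\qquad∎$$

### 2.4. Proof of Proposition 5

Fix $r_0$ small enough for all the preceding steps. For $\kappa\in(0,1)$, define on $\mathbb R^n\times[T/2,T]$
$$w=\kappa\theta\Big(\frac tT-\frac12-\zeta(4\Psi(x,t))\Big).$$
Then $-\kappa\theta\le w\le\kappa\theta/2$. Also $w\le0$ if $t=T/2$ or $|x|\ge1/4$.

Suppose $u-w$ is negative somewhere. It then attains its minimum at some $(x_0,t_0)\in B_{1/4}\times(T/2,T]$. There $u<\theta$, so $(x_0,t_0)\in E$ by Lemma 7. Let $m$ be given by Lemma 9. Parts (2) and (3) of that lemma give, at $(x_0,t_0)$,
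$$\nabla u=\nabla w=0,\qquad|w_t|+|\Lambda w|\le C\kappa\theta T^{-1}m^{-\sigma}.$$
By part (1) and Lemma 7, $u-w\ge\theta/2$ on at least half of $B_m(x_0)$. Hence $\Lambda(u-w)(x_0,t_0)\le-c\theta m^{-\sigma}$. Since $u_t\le w_t$ at this point,
$$-\varepsilon_0\le\theta m^{-\sigma}(C\kappa/T-c).$$
This is impossible if $\kappa\le cT/(2C)$ and $\varepsilon_0<\min\{T,c\theta/2\}$.

With these choices $u\ge w$. On $B_{1/16}\times[3T/4,T]$ we have $w\ge\kappa\theta/4=:\theta_*$. ∎

## 3. Proof of Theorem 1

Normalize so that $|u|\le1/2$ and $|f|\le\varepsilon_0/2$. Fix $\rho\le1/16$ with $\rho^\sigma\le T/4$. For a small $\alpha\in(0,1)$ we construct nested closed intervals $J_k$ of length $\rho^{k\alpha}$ with $u(Q_{\rho^k})\subset J_k$. Start with $J_0=[-1/2,1/2]$.

Given $J_0,\dots,J_k$, set
$$v(x,t)=\rho^{-k\alpha}\big(u(\rho^kx,\rho^{k\sigma}t)-\min J_k\big).$$
This solves (1.1) with a drift satisfying (H) and a right-hand side bounded by $\varepsilon_0/2$. We have $0\le v\le1$ in $Q_1$, and
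$$\operatorname{dist}(v(y,t),[0,1])\le(|y|/\rho)^\alpha-1\qquad(|y|\ge1,\ -1<t\le0).$$

One of $v$ and $1-v$, call it $\tilde v$, has mean at least $1/2$ on $B_1\times(-T,-T/2)$. Replacing $\tilde v$ by its positive part changes $\Lambda\tilde v$ in $B_{3/4}$ by at most
$$C\int_{|y|\ge1}\big((|y|/\rho)^\alpha-1\big)|y|^{-n-\sigma}\,dy.$$
Choose $\alpha$ so small that this is at most $\varepsilon_0/2$ and that $\rho^\alpha\ge1-\theta_*$. Proposition 5, applied on $[-T,0]$, gives $\tilde v\ge\theta_*$ in $Q_\rho$. This yields $J_{k+1}$.

We have proved the Hölder estimate at $(0,0)$. Translation and scaling give it at every point of $Q_{1/2}$. ∎

## 4. Proof of Theorem 2

The two restrictions on $\delta$ in (H) correspond to two different counterexamples.

### 4.1. The case $q(\sigma-1)<n-1$

Write $x=(x',x_n)$ and $X=(1+|x|^2)^{1/2}$. In this range $|x'|^{1-\sigma}\in M_q$. Fix $\gamma\in(1,\sigma)$. For small $\epsilon>0$ put
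$$\kappa=\epsilon^{\gamma-1},\qquad\vartheta=(\epsilon^2+|x'|^2/X^2)^{1/2},\qquad U=x_nX^{\kappa-1}e^{-\vartheta^\gamma}.$$
Constants below are independent of $\epsilon$. With $\varrho=|x'|$, differentiation gives
$$\partial_nU\ge cX^{\kappa-1}\max\Big\{\kappa,1-\frac{x_n^2}{X^2}\Big\},\qquad|\partial_\varrho U|\ge c|x_n|X^{\kappa-1}\vartheta^{\gamma-2}\frac{\varrho(1+x_n^2)}{X^4}.$$
Use the first inequality if $x_n^2\le X^2/2$ or $\varrho\le\epsilon X$, and the second otherwise. In all cases
$$|\nabla U|\ge cX^{\kappa-1}\vartheta^{\gamma-1}.$$

The function $v\mapsto(\epsilon^2+|v|^2)^{\gamma/2}$ is bounded in $C^{1,\gamma-1}(B_1)$, and its Hessian is at most $C(\epsilon^2+|v|^2)^{\gamma/2-1}$. For $|\xi|\le1/2$ the chain rule therefore gives
$$|U(x+X\xi)+U(x-X\xi)-2U(x)|\le CX^\kappa\min\{\vartheta^{\gamma-2}|\xi|^2,|\xi|^\gamma\}.$$
The same bound holds for $|\xi|\ge1/2$, because $|U(y)|\le(1+|y|)^\kappa$. Integrating, we get $|\Lambda U|\le CX^{\kappa-\sigma}\vartheta^{\gamma-\sigma}$.

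The smooth field $b=-(\Lambda U)\nabla U/|\nabla U|^2$ thus satisfies
$$b\cdot\nabla U+\Lambda U=0,\qquad|b|\le C(\vartheta X)^{1-\sigma}\le C|x'|^{1-\sigma}.$$
The last bound is scale invariant.

Let $u(x)=\chi(x)\kappa^\kappa U(x/\kappa)$, where $\chi$ is a fixed cutoff equal to $1$ on $B_2$. Since $|\kappa^\kappa U(x/\kappa)|\le1+|x|$ and $\sigma>1$, the function $u$ solves (1.1), with the rescaled drift, and $\mathcal N\le C$. But $u(0)=0$, while $u(\kappa e_n)\to2^{-1/2}$ as $\epsilon\to0$.

### 4.2. The case $q(\sigma-1)<\sigma$

Only $n=1,2$ remain. Put $\delta=n-q(\sigma-1)$, so that $\delta\ge0$ and $\delta>n-\sigma$. We write the proof for $n=2$. For $n=1$, delete the second coordinate and keep only the row $i=0$ below.

Let $S$ be the Lévy process with generator $-\Lambda$. We use the standard bound
$$\mathbb P(\operatorname{osc}_{[0,\tau]}S>L/2)\le C\tau L^{-\sigma}.\tag{4.1}$$
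For smooth $a\ge0$, consider $dX=a(X,t)e_1\,dt+dS$. The drift does not affect $X^2$. By comparison for scalar ODEs, increasing $a$ increases $X^1$ path by path.

Fix a large integer $M$ and put $N=\lfloor M^{\sigma-1}/8\rfloor$. We require $N\ge8$ and, if $n=2$, also $(2M+1)/N+1\le M^\delta$. This is possible because $\delta>2-\sigma$ in that case. Set
$$L_k=M^k,\qquad\tau_k=(2(M+2)N)^k\tau_0,\qquad p_k=\frac{2^{-k}}{100(M+2)^2},$$
where $\tau_0$ is small in terms of $M$. Note that $\tau_kL_k^{-\sigma}\le2^{-k}\tau_0$.

**Claim.** *There are nonnegative $a_k\in C_c^\infty((-4L_k,4L_k)^n\times(0,\tau_k))$, bounded in $M_q$, with the following property. For the drift $a_k$ and any starting point with $x_1\ge0$ and $|x_2|\le L_k$, we have $\mathbb P(X^1_{\tau_k}<L_k)\le p_k$.*

For $k=0$ take $a_0=V(t)\chi(x)$, with $\chi=1$ on $[-3,3]^n$ and $\int V=3$. If $\operatorname{osc}S\le1/2$, the process either reaches $x_1\ge3$ or receives the full displacement $3$. In both cases it ends in $\{x_1\ge1\}$. Now apply (4.1).

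Say that a translated copy of $a_k$ *fails* if the process satisfies the translated starting condition when the copy begins, but not the translated conclusion $X^1\ge L_k$ when it ends. Conditionally on the past, this has probability at most $p_k$. This remains true if other nonnegative drifts act at the same time.

Write $L=L_k$. A *sweep of row $i$* runs, one after another, the copies of $a_k$ centred at $(jL,iL)$ for $j=-1,\dots,M$. Define $a_{k+1}$ by sweeping each row $|i|\le M$ twice. Rows in the same residue class modulo $N$ are swept simultaneously, and the $N$ classes are treated in turn. This takes time $\tau_{k+1}$, and the support is as required.

Given the starting point, choose $|i|\le M$ with $|x_2-iL|\le L/2$. Suppose $\operatorname{osc}_{[0,\tau_{k+1}]}S\le L/2$. Then $X^1\ge-L$ and $|X^2-iL|\le L$ throughout. If one of the two sweeps of row $i$ has no failure, $X^1$ reaches $(M+1)L$ and afterwards stays above $ML$. Hence
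$$\mathbb P(X^1_{\tau_{k+1}}<L_{k+1})\le((M+2)p_k)^2+CM^\sigma2^{-k}\tau_0\le p_{k+1}.$$

At any time, $a_{k+1}$ consists of at most $M^\delta$ copies of $a_k$, lying in disjoint boxes of side $8L_k$. By induction, $a_k\le\sup a_0$ and $\int a_k^q\,dx\le CL_k^\delta$. For $j\le k$, a ball of radius $L_j$ meets a bounded number of the active copies of $a_j$ inside $a_k$. So $\int_{B_R(x)}a_k^q\le CR^\delta$ for all $x$ and $R$. The claim is proved.

Now run stages $k=0,1,\dots$ consecutively. Stage $k$ runs the copies of $a_k$ centred at $jL_ke_1$, for $j=5,\dots,5M-1$. It ends at a time $t_k\le10M\tau_k$, and $t_k\to\infty$. The resulting drift $a$ is supported in $\{x_1>0\}$.

Start the process at $5e_1$. With probability at least $1-10Mp_0-CM\tau_0\ge3/4$, no copy fails and $\operatorname{osc}_{[0,t_k]}S\le L_k/2$ for every $k$. On this event $X^1_{t_k}\ge5L_{k+1}$ for all $k$, and $X^1\ge1$ at all times. Extend $a$ to be odd in $x_1$. This does not change the paths on that event.

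Take a smooth odd $g:\mathbb R\to[-1,1]$ with $g=1$ on $[1,\infty)$, and put
$$v_k(x,t)=\mathbb E\big[g(X^1_{t_k})\mid X_{t_k-t}=x\big].$$
By the backward Kolmogorov equation, $v_k$ is a classical solution on $\mathbb R^n\times[0,t_k]$ with $f=0$ and $b=-a(x,t_k-t)e_1$. We have $v_k(5e_1,t_k)\ge1/2$, and $v_k(0,t_k)=0$ by oddness. The rescaled solutions $v_k(t_k^{1/\sigma}x,t_k(1+t))$ have drifts bounded in $M_q$ and are not equicontinuous at the origin. ∎

## 5. Proof of Theorem 3

We use doubling of variables [IL] and the reflection argument for moduli of continuity of [KNV].

**A reflection principle.** Let $\xi\mapsto\bar\xi$ be the reflection across the boundary of a half-space $H$. Let $D$ be bounded, with $D(\xi)+D(\bar\xi)\le0$. Suppose $D|_H$ attains a positive maximum at an interior point $x$, near which $D$ is $C^2$. Then
$$\Lambda D(x)\ge c_{n,\sigma}\int_H\frac{2D(x)-D(\xi)-D(\bar\xi)}{|x-\bar\xi|^{n+\sigma}}\,d\xi>0,\tag{5.1}$$
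because $|x-\xi|\le|x-\bar\xi|$ for $\xi\in H$.

**Odd powers.** For $|a|<1$, the Fourier transform of $\operatorname{sgn}(z)|z|^a$ on $\mathbb R$ is
$$-2i\,\Gamma(1+a)\cos(\pi a/2)\operatorname{sgn}(\xi)|\xi|^{-1-a}.$$
Hence, for $0<a<\sigma$ and $z>0$,
$$\Lambda\big(\operatorname{sgn}(z)|z|^a\big)=2^{-\sigma}aK_\sigma(a)z^{a-\sigma}.\tag{5.2}$$
Put $\kappa=2^{-\sigma}K_\sigma(\alpha)$ and fix $a\in(\alpha,\sigma)$. Let $\omega$ be odd, bounded, nondecreasing, smooth away from $0$, and equal to $z^\alpha-z^a$ for small $z>0$. By (5.2), there is $z_1\in(0,1/20)$ such that
$$\Lambda\omega-\kappa z^{1-\sigma}\omega'=2^{-\sigma}a\big(K_\sigma(\alpha)-K_\sigma(a)\big)z^{a-\sigma}+O(1)\ge1\quad\text{on }(0,z_1].\tag{5.3}$$

**The estimate.** Assume $\mathcal N\le1$ and fix $(x_0,t_0)\in Q_{1/2}$. Take a smooth $\psi\ge0$, with uniformly bounded $C^2$ norm, that vanishes at $(x_0,t_0)$ and equals $2$ outside a compact subset of $B_{7/8}\times(-1,1)$. We claim that, for large $M$,
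$$u(x,t)-u(y,t)-2M\omega(|x-y|/2)-\psi(x,t)\le0\qquad(x,y\in\mathbb R^n,\ -1\le t\le0).$$

Otherwise the left side attains a positive maximum at some $(x,y,t)$. If $M\omega(z_1)\ge1$, then $z=|x-y|/2\in(0,z_1]$, and both $(x,t)$ and $(y,t)$ lie in $Q_1$. With $e=(x-y)/|x-y|$, and omitting $t$,
$$\nabla u(x)=M\omega'(z)e+\nabla\psi,\qquad\nabla u(y)=M\omega'(z)e,\qquad u_t(x)-u_t(y)\ge\psi_t.$$
Apply (5.1), with the reflection that exchanges $x$ and $y$, to
$$D(\xi)=u(\xi)-u(\bar\xi)-\psi(\xi)-2M\omega\big((\xi-\tfrac{x+y}2)\cdot e\big).$$
This gives $\Lambda u(x)-\Lambda u(y)\ge\Lambda\psi(x)+2M\Lambda\omega(z)$.

Subtract the equations at $x$ and $y$. The hypothesis on $b$ and (5.3) give
$$2\ge-C(1+\|b\|_\infty)+2M\big(\Lambda\omega-\kappa z^{1-\sigma}\omega'\big)(z)\ge2M-C(1+\|b\|_\infty).$$
This is false for large $M$, which proves the claim.

Applying the claim to $\pm u$ gives $|u(y,t_0)-u(x_0,t_0)|\le C|y-x_0|^\alpha$ for all $y\in\mathbb R^n$. For $0<\rho\le1$ consider
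$$W=C_1(|x-x_0|^2+\rho^2)^{\alpha/2}+C_2\rho^{\alpha-1}(t-t_0).$$
For suitable $C_1$ and $C_2$, $W$ dominates $|u-u(x_0,t_0)|$ at time $t_0$, and also for $|x|\ge3/4$, $t\ge t_0$. Moreover $W_t+b\cdot\nabla W+\Lambda W>1$. By comparison, $W$ dominates $|u-u(x_0,t_0)|$ for all $t\ge t_0$. Taking $x=x_0$ and $\rho=t-t_0$ gives the estimate in time.

**Sharpness.** We use functions of $z=x_1$ only. For small $\epsilon$, choose a smooth odd function $B$ that is concave and nondecreasing on $[0,\infty)$ and constant on $[2,\infty)$. We require $B\le\kappa z^{1-\sigma}$ for $z>0$, with equality on $[\epsilon,1]$. Then
$$|B(z)-B(z')|\le2B(|z-z'|/2)\le K_\sigma(\alpha)|z-z'|^{1-\sigma}.$$

Fix an odd function $U$, smooth and positive on $(0,\infty)$, equal to $z^\alpha$ on $(0,1]$ and constant on $[2,\infty)$. By (5.2), on $[\epsilon,1/2]$,
$$\Lambda U-BU'=\Lambda\big(U-\operatorname{sgn}(z)|z|^\alpha\big).$$
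The right side is smooth and odd on $(-1,1)$, so it is $O(z)$. It follows that $\Lambda U-BU'\le CU$ on $[\epsilon,\infty)$, with $C$ independent of $\epsilon$.

Let $u$ solve $u_t-Bu_z+\Lambda u=0$ for $t>-1$. Take smooth odd initial data equal to $U$ on $[\epsilon,\infty)$ and lying between $0$ and $U$ on $[0,\epsilon]$. The comparison principle for bounded odd functions follows from (5.1); compare [SVZ]. It gives first $u\ge0$ for $z>0$. Since $\Lambda\operatorname{sgn}>0$ on $(0,\infty)$, it then gives
$$u(z,t)\ge e^{-C(t+1)}U(z)-\epsilon^\alpha\qquad(z>0).$$
Thus $u(C'\epsilon,0)-u(0,0)\ge\epsilon^\alpha$ for a fixed $C'$. This rules out any modulus $o(|z|^\alpha)$.

Finally, $K_1(\alpha)=2\cot(\pi\alpha/2)$. So for $\sigma=1$ the bound $|b|\le\cot(\pi\alpha/2)$ implies the hypothesis, and the example obeys this bound. ∎

## 6. Proof of Theorem 4

It suffices to work on $\mathbb T^2\times[-1,0]$. We use iterated periodic homogenization to trade an arbitrarily large smooth drift for one of bounded BMO norm. Let $\langle\cdot\rangle$ denote the mean in a periodic variable $y$. Let $H$ be the conjugate function operator, so that $\Lambda_y=\partial_yH$.

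**Profiles.** Let $A\ge200$ and $a=100/A$. For $0<\varrho<1$ set
$$\Theta(y)=\Big(\frac{1+\varrho e^{iy}}{1-\varrho e^{iy}}\Big)^{1-a},\qquad\mu_0=\tfrac12(1+\operatorname{Re}\Theta).$$
We have $H\mu_0=\frac12\operatorname{Im}\Theta$ and $|\arg\Theta|\le(1-a)\pi/2$. Therefore
$$\mu_0\ge\tfrac12,\qquad\langle\mu_0\rangle=1,\qquad|H\mu_0|\le\tfrac A{100}\mu_0.$$
As $\varrho\uparrow1$, the pointwise limit of $\mu_0$ is at least $ca|y|^{a-1}$ for $0<|y|\le1$. Let $W(y)=\log_+(1/(A|y|))$ on $[-\pi,\pi]$. By Fatou's lemma we can fix $\varrho$ with
$$\langle W\mu_0\rangle\ge cA^{-a}/a\ge cA.$$
Mollifying and normalizing $W$ gives a smooth periodic $w$ with
$$\langle w\mu_0\rangle=1,\qquad\|w\|_{\mathrm{BMO}}\le C/A,\qquad\|w\|_{L^1}\le C/A^2.\tag{6.1}$$

**One step.** Let $(u,b,f)$ be smooth and satisfy the equation on $\mathbb T^2\times[-1,0]$. For finitely many integers $k$, let $\zeta_k(x,t)\in[0,1]$ be smooth functions with disjoint supports. Let $d_k(x,t)$ be smooth and supported in $\{\zeta_k=1\}$, with $|d_k|\le A$. For each $k$ define functions of $(x,t,y)$ by
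$$\mu=1+\zeta_k(\mu_0-1),\qquad B_1=b_1+\frac{H\mu}\mu+(b_1-k)\Big(\frac1\mu-1\Big),\qquad B_2=b_2-d_k+d_kw.$$
Then $B=b$ where $\zeta_k=0$, and
$$|B_1-b_1|\le A/100+|b_1-k|.\tag{6.2}$$
Also $(B_1-k)\mu=H\mu+b_1-k$. Together with (6.1), this shows that $\langle B\mu\rangle=b$ and that $\mu$ lies in the kernel of the adjoint of
$$\mathcal A=(B_1-k)\partial_y+\Lambda_y.$$

The operator $\mathcal A$ is elliptic of order one on the circle. It has index zero, by homotopy to $\Lambda_y$. Its kernel consists of the constants, by the maximum principle. Hence
$$\mathcal A\chi_k=(b-B)\cdot\nabla u$$
has a unique solution of mean zero. This solution is smooth in $(x,t,y)$ and vanishes where $\zeta_k=0$.

For a large integer $\nu$, put
$$u^\nu=u+\nu^{-1}\sum_k\chi_k(x,t,\nu(x_1-kt)).$$
Let $b^\nu=B(x,t,\nu(x_1-kt))$ on $\operatorname{supp}\zeta_k$, and $b^\nu=b$ elsewhere. Expand $\chi_k$ in Fourier series in $(x,y)$ and use $\big||\xi+\nu je_1|-\nu|j|\big|\le|\xi|$. This shows that $\Lambda$ applied to the $k$-th corrector equals $\Lambda_y\chi_k+O(1/\nu)$. Consequently
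$$u^\nu_t+b^\nu\cdot\nabla u^\nu+\Lambda u^\nu=f+O(1/\nu)\quad\text{uniformly}.$$

The step subtracts $\sum_kd_k$ from $b_2$ and adds $h=\sum_kd_k\,w(\nu(x_1-kt))$. Let $g$ be any fixed smooth function. For large $\nu$, (6.1) shows that $|h|$ has mean at most $C/A$ on every square of side at least $1/\nu$. On smaller squares $g$ and the $d_k$ oscillate by $O(1/\nu)$, so $g+h$ has mean oscillation at most $C$. Thus, uniformly in $t$ and with an absolute constant $C$,
$$\|g+h\|_{\mathrm{BMO}}\le\max\{\|g\|_{\mathrm{BMO}}+C/A,\ C\},\qquad\|h\|_{L^1}\le C/A.\tag{6.3}$$

**One round.** Suppose $b=g+v$, with smooth vector fields $g,v$ and $|v_1|,|v_2|\le A$. Take a smooth partition of unity $\phi_k$ on $\mathbb R$, with $\phi_k$ supported in $[k-\frac23,k+\frac23]$. Put $d_k=\phi_k(b_1)v_2$. Let $\zeta_k$ be a cutoff in the value of $b_1$, equal to $1$ when $|b_1-k|\le\frac23$ and to $0$ when $|b_1-k|\ge\frac34$.

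Keeping these functions fixed, perform one step with the even $k$ and then one with the odd $k$. This removes $v_2$. By (6.2), the two steps change $b_1$ by at most $A/50$ and $A/25$ respectively. Two more steps, with the coordinates exchanged, remove the original $v_1$.

Absorb the four terms $h$ into $g$. The new drift is then $g'+v'$ with $|v_1'|,|v_2'|\le A/10$.

**Conclusion.** Start from any smooth $(u,b,f)$, with $g=0$ and $A=200\cdot10^J\ge\|b\|_\infty$. Perform rounds until the remainder $v$ has components at most $20$. The sum of $1/A$ over all rounds is bounded independently of $J$. By (6.3), the final drift satisfies
$$\sup_t\big(\|b\|_{\mathrm{BMO}}+\|b\|_{L^1}\big)\le K$$
for an absolute constant $K$. The total changes in $u$ and $f$ can be made uniformly as small as we wish.

Apply this to $u_j=\tanh(j\sin x_1)$, with a smooth periodic drift equal to $-e_1\Lambda u_j/\partial_1u_j$ for $|x_1|\le1$. The corresponding right-hand side vanishes in $Q_1$. We obtain solutions within $1/j$ of $u_j$, with $\mathcal N\le3$ and drift norm at most $K$. They are not equicontinuous at $x=0$. ∎
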